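# The dimensional crossover on defected grids: the endpoint case, a uniform mass gap, and a geometric criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the main results of Dovetta and Tentarelli on square grids with defects. NLS ground states exist at the critical mass also for the endpoint exponent $p=4$, on every doubly periodic metric graph and on all the grids in their existence theorem. Every proper infinite connected subgraph of the square grid has strictly smaller critical mass, with a uniform gap. When the finite defects have bounded size, the two-dimensional Sobolev inequality, the positivity of the quartic critical mass, and a John condition are equivalent.

## 1. Introduction

### Setting

For a connected noncompact metric graph $X$, a real function $u\in H^1(X)$ and $p>2$, put $\sigma=(p-2)/2$ and
$$T(u)=\int_X|u'|^2,\qquad M(u)=\int_Xu^2,\qquad N(u)=N_p(u)=\int_X|u|^p,\qquad E=\frac T2-\frac Np .$$
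For $p<6$ let $\mathcal E_X(\mu)=\inf\{E(u):M(u)=\mu\}$. Minimizers are called *ground states*. The *critical mass* $\mu_{p,X}\ge0$ is defined by
$$K_p(X)=\sup_{u\ne0}\frac{N(u)}{M(u)^\sigma T(u)}\in(0,\infty],\qquad \mu_{p,X}=\Big(\frac p{2K_p(X)}\Big)^{1/\sigma}.$$
No ground state exists for $\mu<\mu_{p,X}$ on the graphs considered here (see §2).

We call $X$ *$\mathbb Z^d$-periodic* if $\mathbb Z^d$ acts freely on it by length-preserving automorphisms, with finitely many orbits of edges, all of finite length.

Let $Q$ be the square grid with vertex set $\mathbb Z^2$. A *grid* is any infinite connected subgraph $G\subset Q$, identified with its set of edges. Unlike [DT], we assume no volume growth. A *cell* is a unit square of $Q$. The *defects* of $G$ are the classes of missing edges under the equivalence relation generated by being sides of a common cell. The two-dimensional Sobolev inequality is
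$$\|u\|_{L^2(G)}\le S_G\|u'\|_{L^1(G)},\qquad u\in W^{1,1}(G).\tag{S}$$
Applied to $u^2$, it gives $K_4(G)\le4S_G^2$.

### Previous results

Adami, Dovetta, Serra and Tilli [ADST] proved the following on $Q$.

- For $2<p<4$, ground states exist for all masses, and $\mu_{p,Q}=0$.
- For $4\le p<6$, one has $\mu_{p,Q}>0$. Ground states exist for $\mu>\mu_{p,Q}$, and also for $\mu=\mu_{p,Q}$ if $p>4$.

Dovetta and Tentarelli [DT, Theorem 2.27] extended this to three classes of grids with uniformly bounded defects: finitely many defects, $\mathbb Z$-periodic defects in a strip, and $\mathbb Z^2$-periodic defects. For the first two classes they proved that $\mathcal E_G<\mathcal E_Q$ above the critical mass, that $\mu_{p,G}<\mu_{p,Q}$ for $p>4$, and that $\mu_{4,G}\le\mu_{4,Q}$. They left the comparison open for the third class.

Soave and Villata [SV] extended the results of [ADST] to general $\mathbb Z^2$-periodic graphs. Borrelli, Cangiotti, Dovetta and Tentarelli [BCDT, Theorem 1.1] treated the half-grid and the quarter-grid, again with non-strict mass inequalities at $p=4$. To my knowledge, the case $p=4$, $\mu=\mu_{4,X}$ has remained open even for $X=Q$.

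As for (S), [DT, Theorems 2.24 and 2.25] prove it when the bounded defects are uniformly bounded and the unbounded ones, if any, satisfy a path condition (P). In [DT, §2.4] the authors ask how far (P) is from being sharp. They also ask whether (S) forces finitely many unbounded defects and quadratic volume growth.

### New results

**Theorem 1.** *Let $X$ be $\mathbb Z^d$-periodic, $d\ge2$, and let $2<q<2d/(d-2)$. Put $\beta=d(q-2)/4$ and $\alpha=q/2-\beta>0$. Then*
$$\kappa_q(X)=\sup_{u\neq0}J(u),\qquad J=\frac{N_q}{M^\alpha T^\beta},$$
*is finite and attained. It is strictly larger than the homogenized constant $\kappa_q^0(X)$ defined in §3. In particular, for $p=2+4/d$ there is a ground state of mass $\mu_{p,X}$.*

For cubic grids, $\kappa_q^0=d^{(d-2)(q-2)/4}\kappa_q(\mathbb R^d)$, and Dovetta proved $\kappa_q\ge\kappa_q^0$ [D, Theorem 2.5, arXiv version]. That theorem also asserts equality for $q\ge2+4/d$ and non-attainment for $q>2+4/d$. Theorem 1 contradicts these two assertions, so I give an independent check for $d=2$, $q=4$.

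On one edge of $Q$ let $u(x)=\frac12+4x(1-x)$. On the six adjacent edges, oriented away from it, let $u(x)=\frac12(1-x)^2$. Let $u=0$ elsewhere. Then $M=7/4$, $T=22/3$ and $N_4=12893/5040$, so $K_4(Q)>0.199$. The Euclidean constant is $\kappa_4(\mathbb R^2)\approx0.171$ [W]. No result of [D] is used below.

**Theorem 2.** *Let $2<p<6$. With suprema over all grids $G\ne Q$,*
$$\sup_G\mathcal E_G(\mu)<\mathcal E_Q(\mu)\quad\text{if }\mu>0\text{ and }\mu\ge\mu_{p,Q},$$
$$\sup_G\mu_{p,G}<\mu_{p,Q}\quad\text{if }4\le p<6.$$
*Consequently, every grid $G\neq Q$ satisfies $\mathcal E_G(\mu)<\mathcal E_Q(\mu)$ for all $\mu>\mu_{p,G}$, and $\mu_{p,G}=0$ for $p<4$.*

Say that a set of edges $G$ has **property (I)** if every sequence $(x_n)$ of its vertices has a subsequence along which $G-x_n$ converges, edge by edge, to a set $H$ that contains every $G-x_n$. This property is preserved by finite intersections. It holds in two basic cases.

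- $G=Q\setminus(e+\Lambda)$, with $e$ an edge and $\Lambda$ any subgroup of $\mathbb Z^2$. Along a subsequence the $x_n$ are all congruent or pairwise incongruent modulo $\Lambda$.
- $G$ is the subgraph induced on $\{x:\nu\cdot x\ge a\}$, with $\nu\in\mathbb Z^2\setminus\{0\}$. Along a subsequence $\nu\cdot x_n$ is constant or tends to $+\infty$.

In both cases the translates are constant or converge to $Q$.

A grid is of **coset type** if $Q\setminus G=\bigcup_{i=1}^n(e_i+\Lambda_i)$ for edges $e_i$ and subgroups $\Lambda_i$ of rank $0$, $1$ or $2$. Such grids have property (I). They include the three classes of [DT] and their connected finite superpositions.

**Theorem 3.** *Let $G$ be a grid with property (I), and let $2<p<6$.*

*(a) Ground states exist for every $\mu>\mu_{p,G}$, hence for every mass if $p<4$.*

*(b) If $\mu_{4,G}>0$ and $p>4$, then $\mu_{p,G}>0$ and there is a ground state of mass $\mu_{p,G}$.*

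*(c) Suppose $G$ is of coset type with uniformly bounded defects. Then for every $p\in[4,6)$, including $p=4$, we have $\mu_{p,G}>0$, and ground states exist if and only if $\mu\ge\mu_{p,G}$.*

Theorems 2 and 3 contain [DT, Theorem 2.27] and settle every case left undecided in its statement. They also contain the existence statements of [BCDT, Theorem 1.1]. Some hypothesis such as (I) is needed, by [DT, Theorem 2.28].

**Theorem 4.** *Let $G$ be a grid and $D_\infty$ the union of its unbounded defects.*

*(i) Suppose $K=K_4(G)<\infty$, as is the case under (S). Then every metric ball of radius $r$ has length at least $r^2/(64K)$, and $G$ has at most $n_0=\max\{1,2304K\}$ unbounded defects.*

*(ii) If the bounded defects of $G$ are uniformly bounded, the following are equivalent:*

- *the Sobolev inequality (S);*
- *$\mu_{4,G}>0$;*
- *(J): there is $\varepsilon>0$ such that every vertex $x$ of $Q\setminus D_\infty$ starts an infinite simple path in $Q\setminus D_\infty$ whose vertices $z$ all satisfy*
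$$1+\operatorname{dist}(z,D_\infty)\ge\varepsilon|z-x|.$$

In (J), distances are taken in $\mathbb R^2$. Part (ii) is a discrete analogue of the John-domain theorems of Buckley–Koskela [BK], Hurri-Syrjänen [H] and Wang–Yang–Zhou [WYZ].

I do not decide existence at $p=4$, $\mu=\mu_{4,G}$ for unbounded defects. Nor do I characterize (S) when the finite defects have unbounded sizes.

## 2. Preliminaries

In this section $X$ is a grid or a periodic graph. Functions in $H^1(X)$ vanish at infinity, and compactly supported functions are dense. Integrating $(u^2)'$ along a ray gives
$$\|u\|_\infty^2\le2\sqrt{MT},\qquad N\le M\|u\|_\infty^{p-2}\le M\,(2\sqrt{MT})^{\sigma}.\tag{1}$$
So for $p<6$ and fixed mass, an upper bound on $E$ gives a bound on $T$ that is independent of $X$.

The functions $e^{-\varepsilon d(o,\cdot)}$ have $T/M=\varepsilon^2$, so $\mathcal E_X(\mu)\le0$. By the definition of $K_p$, we have $\mathcal E_X(\mu)<0$ exactly when $\mu>\mu_{p,X}$. For $\mu<\mu_{p,X}$ all energies are positive, so there is no ground state.

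If $u$ is a ground state, so is $|u|$. The latter is strictly positive, by the Euler–Lagrange equation, the Kirchhoff conditions and ODE uniqueness.

If $v\in H^1(X)$ has mass $m\le\mu$, then
$$\frac m\mu\,\mathcal E_X(\mu)\le E(v)-\frac\sigma p\Big(1-\frac m\mu\Big)N(v).\tag{2}$$
For $m>0$, test with $\sqrt{\mu/m}\,v$ and use $(\mu/m)^\sigma\ge1+\sigma(1-m/\mu)$. The case $m=0$ is trivial.

The next lemma quantifies the observation of [DT] that deleting distant edges lowers the energy.

**Lemma 5.** *Let $u>0$ be a ground state of mass $\mu$ on a grid $H$. There are a finite set of edges $F\subset H$ and $c>0$ such that every grid $G$ with $F\subset G\subset H$ satisfies*
$$\mathcal E_G(\mu)\le\mathcal E_H(\mu)-c\int_{H\setminus G}u^2 .$$

*Proof.* Put $c=\sigma N(u)/(4p\mu)$. Choose $F$ with $\int_Fu^p\ge N(u)/2$ and $u^{p-2}\le pc$ outside $F$. Let $s=\int_{H\setminus G}u^2$ and $v=u|_G$. Then $E(v)\le E(u)+cs$, and the term subtracted in (2) is at least $2cs$. Since $\mathcal E_G(\mu)\le0$, the left side of (2) is at least $\mathcal E_G(\mu)$. ∎

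We also need a variant of the extension used in [DT].

**Lemma 6.** *Let $\hat G$ be obtained from a grid $G$ by restoring a family of defects of uniformly bounded size. For $r=1,2$, each $u\in W^{1,r}(G)$ has an extension $\hat u$ to $\hat G$ with*
$$\|\hat u'\|_r\le C\|u'\|_r,\qquad\|\hat u\|_r\le C\|u\|_{W^{1,r}}.$$
*Moreover, $K_4(G)<\infty$ implies $K_4(\hat G)<\infty$.*

*Proof.* A restored defect $D$ consists of the missing edges in one bounded face of the connected plane graph $G$. The boundary $bD$ of this face is connected and has bounded size, and so does $D\cup bD$. Each edge of $G$ borders at most two faces.

Fix a vertex $x_D\in bD$. Give the new vertices of $D$ the value $u(x_D)$, and interpolate affinely on the edges of $D$. On $D$ we then have $|\hat u'|\le\|u'\|_{L^1(bD)}$ and $|\hat u|\le\|u\|_{L^\infty(bD)}$. Summing over $D$ gives the two bounds.

For $w\in H^1(\hat G)$,
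$$\sup_D|w|\le C\big(\|w\|_{L^4(bD)}+\|w'\|_{L^2(D\cup bD)}\big).$$
If $K_4(G)<\infty$, summing fourth powers gives $N_4\le C(MT+T^2)$ on $\hat G$. This suffices when $T\le M$. When $T\ge M$, (1) gives $N_4\le2MT$. ∎

## 3. Periodic graphs: proof of Theorem 1

Write the action as $x\mapsto x+k$, and put $\tau_ku=u(\cdot+k)$. Orient the edges periodically. Let $Y$ consist of one edge from each orbit, and let $\rho$ be its total length.

We use the harmonic realization of Kotani and Sunada [KS]. Among continuous, edgewise affine maps $\Phi:X\to\mathbb R^d$ with $\Phi(x+k)=\Phi(x)+k$, choose one minimizing $\int_Y|\Phi'|^2$. This is a finite-dimensional least-squares problem. Since $\Phi'$ is constant on each edge, minimality gives
$$\int_Y\chi'\,\Phi'=0\quad\text{for every periodic Lipschitz function }\chi.\tag{3}$$
The matrix $A=\int_Y\Phi'\otimes\Phi'$ is positive definite, because $X$ is connected and $\xi\cdot\Phi$ is nonconstant for $\xi\neq0$. Define
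$$\kappa_q^0(X)=\sup_{0\ne V\in H^1(\mathbb R^d)}\frac{\rho\int|V|^q}{\big(\rho\int V^2\big)^\alpha\big(\int A\nabla V\cdot\nabla V\big)^\beta}=\frac{\rho^{1-\alpha}\,\kappa_q(\mathbb R^d)}{(\det A)^{(q-2)/4}},\tag{4}$$
where $\kappa_q(\mathbb R^d)$ is the sharp Euclidean Gagliardo–Nirenberg constant.

**Lemma 7.** *If $T(u_n)/M(u_n)\to0$, then $\limsup J(u_n)\le\kappa_q^0(X)$.*

*Proof.* Let $M(u)=1$, $t=\sqrt{T(u)}$ and $r\in\{2,q\}$. For a fixed compact connected subgraph $Y'$, the oscillation of $u$ on $Y'+k$ is at most $C\|u'\|_{L^2(Y'+k)}$. As a sequence in $k$, these oscillations are $O(t)$ in $\ell^2$, hence in $\ell^r$. In particular, for a fixed vertex $o$,
$$\|\tau_lu-u\|_r\le C_lt,\qquad\Big|\,\|u\|_r-\rho^{1/r}\|u(o+\cdot)\|_{\ell^r}\Big|\le Ct.\tag{5}$$

Fix $L\in\mathbb N$ and set $v=L^{-d}\sum_{k\in\{0,\dots,L-1\}^d}\tau_ku$. With $\mathbf e_j$ the standard basis,
$$\|v'\|_2\le t,\qquad\|v-u\|_r\le C_Lt,\qquad\|(\tau_{\mathbf e_j}v-v)'\|_2\le2t/L.$$
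Put $f(k)=v(o+k)$ and $Df(k)=(f(k+\mathbf e_j)-f(k))_{j=1}^d$. Below, $O(t/L)$ denotes a sequence in $k$ with $\ell^2$ norm at most $Ct/L$, where $C$ is independent of $u$ and $L$. For each fixed vertex $x$ and each fixed $l\in\mathbb Z^d$,
$$v(x+l+k)-v(x+k)=l\cdot Df(k)+O(t/L).\tag{6}$$
For $l=\mathbf e_j$, this follows by integrating $(\tau_{\mathbf e_j}v-v)'$ along the translates of a fixed path from $o$ to $x$. The general case follows by telescoping.

Let $g_k=\tau_kv-Df(k)\cdot\Phi$. Let $\chi_k$ be the periodic, edgewise affine function that agrees with $g_k$ on a fixed set of representatives of the vertex orbits. By (6), $g_k-\chi_k=O(t/L)$ at each endpoint of an edge of $Y$. So (3) gives $\int_Yg_k'\Phi'=O(t/L)$, that is,
$$\int_{Y+k}v'\,\Phi'=A\,Df(k)+O(t/L).$$
The components of $A^{-1/2}\Phi'$ are orthonormal in $L^2(Y+k)$. Bessel's inequality, summed over $k$, yields
$$\|A^{1/2}Df\|_{\ell^2}\le(1+C/L)t.$$

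Let $V$ be the multilinear interpolant of $f$. On $k+[0,1]^d$, the derivative $\partial_jV$ is a convex combination of differences $f(k+l+\mathbf e_j)-f(k+l)$ with $l\in\{0,1\}^d$. By (6), therefore,
$$\|A^{1/2}\nabla V\|_2\le(1+C/L)t.$$
Also $\big|\|V\|_r-\|f\|_{\ell^r}\big|\le Ct$. With (5) applied to $v$, this gives $\big|\|u\|_r-\rho^{1/r}\|V\|_r\big|\le C_Lt$. Now (4) implies
$$\|u\|_q\le(\kappa_q^0)^{1/q}(1+C_Lt)^{2\alpha/q}\big((1+C/L)t\big)^{2\beta/q}+C_Lt.$$
Divide by $t^{2\beta/q}$ and note that $2\beta/q<1$. Let $t\to0$, and then $L\to\infty$. ∎

The next lemma is the key step. It exploits the fact that $\Phi'\otimes\Phi'$ has rank at most one, while its integral has rank $d\ge2$.

**Lemma 8.** $\kappa_q(X)>\kappa_q^0(X)$.

*Proof.* By [W], the supremum in (4) is attained at $U(y)=R(A^{-1/2}y)$, where $R$ is a positive, exponentially decaying solution of $-\Delta R+R=R^{q-1}$. Harnack's inequality and interior estimates, applied to $R/R(y)$ near $y$, give $|\partial^\gamma U|\le C_\gamma U$ for every multi-index $\gamma$.

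If $g$ is a Schwartz function and $b$ is bounded and periodic on $X$, Poisson summation gives
$$\varepsilon^d\int_Xb\;g(\varepsilon\Phi)=\int_Yb\;\varepsilon^d\sum_{k}g\big(\varepsilon(\Phi+k)\big)=\int_Yb\int_{\mathbb R^d}g+O(\varepsilon^n)\tag{7}$$
for every $n$.

Since $A$ has rank $d\geq 2$, the matrix $\Phi'\otimes\Phi'$ takes different values on some two edges of $Y$. Placing bumps with opposite nonzero integrals on these edges, we obtain a periodic Lipschitz function $\chi$ with
$$\int_Y\chi=0,\qquad\int_Y|\chi'|^2=1,\qquad B:=\int_Y\chi\,\Phi'\otimes\Phi'\ne0 .$$
Let $W=\operatorname{div}(B\nabla U)$. Then $W\not\equiv0$, since $\widehat W(\xi)=-(B\xi\cdot\xi)\widehat U(\xi)$ and $B$ is symmetric and nonzero. Consider
$$v_\varepsilon=U(\varepsilon\Phi)+\varepsilon^2\chi\,W(\varepsilon\Phi).$$
We omit the argument $\varepsilon\Phi$ from now on.

Because $|W|\le CU$, for $r\in\{2,q\}$ and small $\varepsilon$ we have
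$$|v_\varepsilon|^r=U^r+r\varepsilon^2\chi\,U^{r-1}W+O(\varepsilon^4U^r).$$
The functions $U^r$ and $U^{r-1}W$ are Schwartz. So (7) and $\int_Y\chi=0$ give
$$\varepsilon^d\int_X|v_\varepsilon|^r=\rho\int U^r+O(\varepsilon^4).$$

Next,
$$\varepsilon^{-1}v_\varepsilon'=\Phi'\cdot\nabla U+\varepsilon\chi'W+\varepsilon^2\chi\,\Phi'\cdot\nabla W.$$
Square this and apply (7). The term of order $\varepsilon$ vanishes by (3). The coefficient of $\varepsilon^2$ is $\int W^2+2\int B\nabla U\cdot\nabla W=-\int W^2$. Thus
$$\varepsilon^{d-2}T(v_\varepsilon)=\int A\nabla U\cdot\nabla U-\varepsilon^2\int W^2+O(\varepsilon^3).$$
Since $d\alpha+(d-2)\beta=d$, we get $J(v_\varepsilon)=\kappa_q^0+c\varepsilon^2+O(\varepsilon^3)$ with $c>0$. ∎

*Proof of Theorem 1.* Take $u_n$ with $M(u_n)=1$ and $J(u_n)\to\kappa_q$. By Lemmas 7 and 8, $T(u_n)$ stays away from $0$. By (1),
$$J(u_n)\le C\,T(u_n)^{-(d-1)(q-2)/4}.$$
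Hence $\kappa_q<\infty$ and $T(u_n)$ is bounded. Moreover $N_q(u_n)$ stays away from $0$, and so does $\|u_n\|_\infty$. After translating and passing to a subsequence, $u_n\to u\ne0$ weakly in $H^1$ and locally uniformly, and $T(u_n)$ converges.

Put $m=M(u)$, $\theta=T(u)/\lim T(u_n)$ and $s=2(\alpha m+\beta\theta)/q\in(0,1]$. The Brezis–Lieb lemma [BL] gives $N_q(u_n)=N_q(u)+N_q(u_n-u)+o(1)$, and $M$ and $T$ split in the same way. With the weighted AM–GM inequality,
$$1\le\frac{J(u)}{\kappa_q}m^\alpha\theta^\beta+(1-m)^\alpha(1-\theta)^\beta\le\frac{J(u)}{\kappa_q}s^{q/2}+(1-s)^{q/2}.$$
Since $q>2$, this forces $s=1$ and $J(u)=\kappa_q$.

For $p=q=2+4/d$ we have $\beta=1$ and $\kappa_q=K_p$. The multiple of $u$ with mass $\mu_{p,X}$ has zero energy, so it is a ground state. ∎

## 4. The uniform gap: proof of Theorem 2

Let $\mu>0$ and $\mu\ge\mu_{p,Q}$. By [ADST] and Theorem 1, $Q$ has a ground state $u>0$ of mass $\mu$. Take $F$ and $c$ from Lemma 5. Let $B_R$ be the closed metric ball of $Q$ about $0$, and fix an integer $R$ with $F\subset B_R$. Set
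$$m_0=\min_{e\subset B_{R+2}}\int_eu^2>0,\qquad\eta=\frac{\sigma m_0}{2p\mu}.$$
Given a grid $G\ne Q$, let $h(x)$ be the distance in $Q$ from $x\in\mathbb Z^2$ to the nearest endpoint of a missing edge.

*Case 1: $h(x)=R+1$ for some $x$.* Translate $G$ so that $x=0$. Then $F\subset G$, and $B_{R+2}$ contains a missing edge. Lemma 5 gives $\mathcal E_G(\mu)\le\mathcal E_Q(\mu)-cm_0$.

*Case 2: $h$ omits the value $R+1$.* The function $h$ is integer-valued, is $1$-Lipschitz, and vanishes somewhere, so $h\le R$. Hence every lattice translate of $B_{R+2}$ contains a missing edge.

Take a compactly supported $w\in H^1(Q)$ of mass $\mu$, so close to $u$ that $\int_ew^2\ge m_0/2$ for all $e\subset B_{R+2}$. Let $\Gamma$ be the group generated by the lattice translations and the reflection $(x_1,x_2)\mapsto(x_2,x_1)$. It acts simply transitively on the edges of $Q$. For $g\in\Gamma$, the function $w_g=(w\circ g^{-1})|_G$ has mass at most $\mu-m_0/2$. So (2) gives
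$$\frac{M(w_g)}\mu\,\mathcal E_G(\mu)\le E(w_g)-\eta N(w_g).$$

Multiply by $e^{-\varepsilon|g(0)|}$ and sum over $g$. In each term, the integral over an edge $f$ of the support of $w$ receives the weight
$$Z_f=\sum_{g:\;gf\subset G}e^{-\varepsilon|g(0)|}.$$
Write $\bar f$ for the midpoint of an edge $f$, and let $Z=\sum_{f'\subset G}e^{-\varepsilon|\bar f'|}\in(0,\infty)$. Simple transitivity and $|g(\bar f)-g(0)|=|\bar f|$ give
$$e^{-\varepsilon|\bar f|}\le Z_f/Z\le e^{\varepsilon|\bar f|}.$$
Divide the summed inequality by $Z$ and let $\varepsilon\to0$. This gives $\mathcal E_G(\mu)\le E(w)-\eta N(w)$. Letting $w\to u$, we get $\mathcal E_G(\mu)\le\mathcal E_Q(\mu)-\eta N(u)$.

In both cases the gain is at least $\delta=\min\{cm_0,\eta N(u)\}>0$, which does not depend on $G$. This proves the first inequality.

Now let $p\ge4$ and $\mu=\mu_{p,Q}$. Every grid $G\neq Q$ carries a function $v$ of mass $\mu$ with $E(v)\le-\delta/2$. By (1), $T(v)\le C$ with $C$ independent of $G$. Hence
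$$K_p(G)\mu^\sigma\ge\frac{N(v)}{T(v)}\ge\frac p2\Big(1+\frac\delta C\Big),$$
so $\mu_{p,G}\le(1+\delta/C)^{-1/\sigma}\mu_{p,Q}$.

Finally, if $\mu_{p,G}<\mu<\mu_{p,Q}$, then $\mathcal E_G(\mu)<0=\mathcal E_Q(\mu)$. For $p<4$ the first inequality gives $\mathcal E_G(\mu)<0$ for every $\mu>0$, so $\mu_{p,G}=0$. ∎

## 5. Existence: proof of Theorem 3

**Lemma 9.** *Let $G$ have property (I). If $\mathcal E_G(\mu)$ has a minimizing sequence with $\inf_n\|u_n\|_\infty>0$, then it is attained.*

*Proof.* Let $x_n$ be an endpoint of an edge on which $|u_n|$ attains its maximum, and regard $u_n$ as a function on $G_n=G-x_n$. Along a subsequence, $G_n\to H$ and $G_n\subset H$. Then $H=\bigcup G_n$ is a grid, since each $G_n$ is connected and contains $0$. Every finite subgraph of $H$ lies in $G_n$ for large $n$. Testing with compactly supported functions gives $\mathcal E_G(\mu)\le\mathcal E_H(\mu)$.

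Extend $u_n$ and $u_n'$ by zero to $H$. Along a further subsequence they converge weakly in $L^2(H)$ to $u$ and $u'$, for some $u\in H^1(H)$, and $u_n\to u$ locally uniformly. Thus $m=M(u)\in(0,\mu]$.

Put $w_n=u_n-u|_{G_n}\in H^1(G_n)$. The integrals of $u^2$, $|u|^p$ and $|u'|^2$ over $H\setminus G_n$ tend to zero. So the Brezis–Lieb lemma gives $M(w_n)\to\mu-m$ and $E(u_n)=E(u)+E(w_n)+o(1)$. Applying (2) first to $w_n$ and then to $u$,
$$\frac m\mu\mathcal E_G(\mu)\ge E(u)\ge\frac m\mu\mathcal E_H(\mu)+\frac\sigma p\Big(1-\frac m\mu\Big)N(u).$$
Hence $m=\mu$, $\mathcal E_G(\mu)=\mathcal E_H(\mu)$, and $|u|$ is a positive ground state on $H$. Lemma 5 now forces $G_n=H$ for large $n$. So $H$ is a translate of $G$. ∎

**Part (a).** Here $\mathcal E_G(\mu)<0$, so $N(u_n)$ stays away from zero along a minimizing sequence. By (1), Lemma 9 applies.

For the other parts, define
$$K_p^0(G)=\lim_{t\to0}\,\sup\{N(u)/T(u):M(u)=1,\ T(u)\le t\}.$$
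It suffices to prove that $K_p^0(G)<K_p(G)$. Indeed, $K_p^0(G)$ is then finite, so $K_p(G)$ is finite by (1), and $\mu_{p,G}>0$. Take a maximizing sequence for $K_p(G)$ with mass $\mu_{p,G}$, so that $N/T\to p/2$. By (1), $T$ is bounded, so $E\to0=\mathcal E_G(\mu_{p,G})$. By the strict inequality, $T$ stays away from zero. So do $N$ and $\|u_n\|_\infty$, and Lemma 9 applies.

**Part (b).** For $M(u)=1$,
$$N_p/T\le K_4(G)\|u\|_\infty^{p-4}\le K_4(G)(4T)^{(p-4)/4}.$$
Hence $K_p^0(G)=0<K_p(G)$.

**Part (c).** By (a) and (b), it remains to show that $K_4^0(G)<K_4(G)$. Let $X\supset G$ be obtained from $Q$ by deleting only those sets $e_i+\Lambda_i$ with $\Lambda_i$ of rank two. It is invariant under a rank-two lattice $\Lambda\subset\mathbb Z^2$. Let $\Lambda(L)$ be an $L\times L$ block in a fixed basis of $\Lambda$. A coset of a subgroup of rank at most one lies on a line, and a line meets $\Lambda(L)$ in at most $L$ points. So for every edge $f$,
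$$\#\{k\in\Lambda(L):f+k\subset X\setminus G\}\le nL.\tag{8}$$
Hence every finite subgraph of $X$ has a $\Lambda$-translate in $G$. It follows that $X$ is connected and that $K_4(G)\ge K_4(X)$. By Theorem 1, $K_4(G)>\kappa_4^0(X)$.

We finish by showing that $K_4^0(G)\le\kappa_4^0(X)$. Let $u\in H^1(G)$ have $M(u)=1$ and $t=\sqrt{T(u)}\le1$. Extend $u$ to $Q$ by Lemma 6 and restrict to $X$. This gives $\hat u\in H^1(X)$ with $\|\hat u\|_2\le C$ and $\|\hat u'\|_2\le Ct$. Put $v=L^{-2}\sum_{k\in\Lambda(L)}\tau_k\hat u$. By (8) and Cauchy–Schwarz,
$$\Big\|L^{-2}\sum_{k\in\Lambda(L)}\tau_k(g\mathbf 1_{X\setminus G})\Big\|_2\le\sqrt{n/L}\,\|g\|_2\qquad\text{for }g\in L^2(X).$$
Splitting $\hat u$ and $\hat u'$ into their parts on $G$ and on $X\setminus G$, we obtain
$$\|v\|_2\le1+CL^{-1/2},\qquad\|v'\|_2\le(1+CL^{-1/2})t.$$
As in (5), $\|v-\hat u\|_r\le C_Lt$ for $r=2,4$. In particular $\|v\|_2\ge1-C_Lt$. So for fixed $L$, Lemma 7 applies to $v$ as $t\to0$ and gives
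$$\|u\|_{L^4(G)}\le\|v\|_4+C_Lt\le\big(\kappa_4^0(X)+o(1)\big)^{1/4}(1+CL^{-1/2})\,t^{1/2}+C_Lt.$$
Divide by $t^{1/2}$, let $t\to0$, and then let $L\to\infty$. ∎

## 6. Geometry: proof of Theorem 4

In this section distances in $\mathbb R^2$ are taken in the sup norm, which affects only the value of $\varepsilon$ in (J). We write $B(y,r)$ for a ball in the path metric of $G$, and $|B(y,r)|$ for its length. For a set $S$ of vertices, $\partial S$ is the set of edges of $G$ with exactly one endpoint in $S$.

### 6.1. Proof of (i)

*Volume growth.* We use a standard iteration (cf. [C]). Let $\phi(r)=64K|B(y,r)|/r^2$. Testing $N_4\le KMT$ with $(2r-d(y,\cdot))_+$ gives
$$r^4|B(y,r)|\le4Kr^2|B(y,2r)|^2,$$
that is, $\phi(r)\le\phi(2r)^2$. If $\phi(r)<1$ for some $r$, then $\phi(2^{-j}r)<1$ for all $j$. This contradicts $|B(y,s)|\ge s$ as $s\to0$. So $\phi\ge1$.

**Claim.** *There are at most $n_0$ pairwise disjoint infinite vertex sets with finite boundaries.*

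Let $S_1,\dots,S_n$ be such sets. Fix a vertex $o$ and an integer $R$ such that all the $\partial S_i$ lie in $B(o,R-1)$. Following a geodesic from a distant vertex of $S_i$ towards $o$, we find $y_i\in S_i$ with $d(o,y_i)=2R$. The balls $B(y_i,R)$ meet none of the boundaries, so they are disjoint. They lie in a ball of $Q$ of radius $3R$, which has length $36R^2$. Thus $n\le36\cdot64K$, which proves the claim.

*Counting defects.* Suppose there are $n\ge2$ distinct unbounded defects. By König's lemma, each gives a dual ray: an infinite simple path through centres of adjacent cells that crosses only edges of that defect. These rays are disjoint and avoid $G$.

Take a square with corners at cell centres that contains their starting points, and keep each ray from its last visit to the square. The rays divide the exterior of the square into $n$ sectors. Let $S_i$ be the set of vertices of $G$ in the $i$-th sector. Every edge of $\partial S_i$ crosses the square's boundary, so $\partial S_i$ is finite.

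Each $S_i$ is infinite. Otherwise, the boundary of a much larger such square would contain an arc in that sector which joins its two rays and crosses no edge of $G$. The two rays would then belong to the same defect. The Claim now gives $n\le n_0$. ∎

### 6.2. Reduction for (ii)

We already know that (S) implies $\mu_{4,G}>0$. Let $\hat G=Q\setminus D_\infty$. By Lemma 6, $K_4(G)<\infty$ implies $K_4(\hat G)<\infty$, and (S) on $\hat G$ implies (S) on $G$. So for the remaining two implications we may assume that **all defects of $G$ are unbounded**. Put $\delta(z)=\operatorname{dist}(z,D_\infty)$.

### 6.3. $K_4(G)<\infty$ implies (J)

If $G=Q$, then $\delta=\infty$ and there is nothing to prove. Otherwise let $\varepsilon\le1/(100n_0)$, and suppose that some vertex $x$ starts no path as in (J). We show that $\varepsilon$ is bounded below in terms of $K=K_4(G)$ alone.

Let $\Omega_0$ be the set of vertices reachable from $x$ through vertices $z$ with $1+\delta(z)\ge\varepsilon|z-x|$. It is finite, by König's lemma. The outer endpoint $z_e$ of each $e\in\partial\Omega_0$ satisfies
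$$1+\delta(z_e)<\varepsilon|z_e-x|.\tag{9}$$

*Step 1: splitting $\partial\Omega_0$ into short cuts.* We add sets modulo 2, in the spirit of [T]. Call a cell *full* if its four sides lie in $G$. A simple cycle of $G$ encloses no missing edge, since the defect of that edge would be bounded. So every cycle is a sum of boundaries of full cells.

Consequently, a set of edges of $G$ that contains an even number of sides of each full cell meets every cycle evenly. It therefore equals $\partial S$ for a unique vertex set $S$ with $x\notin S$.

For each cell $s$, fix a shortest dual path from $s$ to a cell that is not full. Let $\pi_s\subset G$ be the set of edges it crosses; this is empty if $s$ is not full. For $e\in\partial\Omega_0$ with adjacent cells $s,s'$, put
$$\Pi_e=\{e\}+\pi_s+\pi_{s'}.$$
This set contains an even number of sides of each full cell, so $\Pi_e=\partial S_e$ with $x\notin S_e$. The two dual paths have length at most $2(\delta(z_e)+1)$. By (9),
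$$\Pi_e\subset\{y:|y-z_e|\le3\varepsilon|z_e-x|\}.\tag{10}$$
Each full cell has an even number of sides in $\partial\Omega_0$, so $\sum_e\Pi_e=\partial\Omega_0$. By uniqueness, $\sum_eS_e$ is the complement of $\Omega_0$. In particular, $\bigcup_eS_e$ is cofinite.

*Step 2: boundedly many cuts suffice.* Choose a minimal subfamily $S_1,\dots,S_n$ with cofinite union. Write $\Pi_i$ and $z_i$ for the corresponding cuts and points. By minimality, the disjoint sets $S_i\setminus\bigcup_{j\ne i}S_j$ are infinite. They have finite boundaries, so $n\le n_0$ by the Claim.

Let $\Omega$ be the connected component of $x$ in the complement of $\bigcup S_i$. It is finite, and $\emptyset\ne\partial\Omega\subset\bigcup\Pi_i$. Keep only those $i$ for which $\Pi_i$ contains an edge of $\partial\Omega$, and let $\ell=\max_i|z_i-x|$. By (9), $\varepsilon\ell>1$. By (10), every edge of $\partial\Omega$ lies within $3\varepsilon\ell$ of some $z_i$.

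*Step 3: a logarithmic test function.* Let $\Omega^*$ be the union of the edges with an endpoint in $\Omega$, and let $a$ be its length. The function $|\cdot-x|$ takes every value in $[0,\ell/2]$ on the connected set $\Omega^*$. The intervals of radius $\ell/(8n_0)$ about the numbers $|z_i-x|$ have total length at most $\ell/4$. So some $y_0\in\Omega^*$ satisfies $|y_0-z_i|\ge\ell/(8n_0)$ for all $i$.

The ball $B(y_0,\ell/(16n_0))$ meets no edge of $\partial\Omega$, so it lies in $\Omega^*$. By (i), $a\ge c\ell^2$. Here and in the rest of this step, constants depend only on $K$.

Define $f=1$ on $\Omega^*$, and elsewhere
$$f(y)=\max_i\,\min\Big\{1,\frac{\log_+(\ell/|y-z_i|)}{\log(1/(3\varepsilon))}\Big\}.$$
This expression equals $1$ on the edges of $\partial\Omega$, so $f\in H^1(G)$. For $r\geq1$, the length of $Q$ within distance $r$ of a point is at most $Cr^2$. Since $3\varepsilon\ell>1$, a dyadic decomposition gives
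$$T(f)\le\frac C{\log(1/(3\varepsilon))}.$$
Also $N_4(f)\ge a$ and $M(f)\le a+C\ell^2\le C'a$. The inequality $N_4\le KMT$ now gives $\log(1/(3\varepsilon))\le C''$. So (J) holds for all sufficiently small $\varepsilon$. ∎

### 6.4. (J) implies (S)

Assume (J) with $\varepsilon\le1$. Constants may now depend on $\varepsilon$. Let $\Omega$ be a finite set of vertices and let $x\in\Omega$. We claim that, for some $R_x\ge1$, at least $cR_x$ edges of $\partial\Omega$ lie within distance $R_x$ of $x$.

Let $z_0=x,z_1,\dots$ be the path given by (J), and put
$$r_j=\max\{0,\lfloor\varepsilon|z_j-x|\rfloor-2\}.$$
The lattice square $\Sigma_j$ with centre $z_j$ and radius $r_j$ lies in $G$, together with its edges. Also $|r_{j+1}-r_j|\le1$. Let $\theta_j$ be the proportion of vertices of $\Sigma_j$ that belong to $\Omega$. Then $\theta_0=1$ and $\theta_j\to0$, so $\theta_j\ge\frac12>\theta_{j+1}$ for some $j$.

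The connected graph formed by $\Sigma_j$, $\Sigma_{j+1}$ and the edge $z_jz_{j+1}$ contains at least one edge of $\partial\Omega$. If $r_j$ exceeds an absolute constant, then $|\theta_j-\theta_{j+1}|\le\frac14$, so $\frac12\le\theta_j\le\frac34$. In that case $\Sigma_j$ contains at least $(2r_j+1)/8$ edges of $\partial\Omega$. Otherwise more than $7/8$ of its rows and of its columns would be free of such edges. Their union is connected, which would force $\theta_j>\frac78$ or $\theta_j<\frac18$.

In either case we have found at least $c(r_j+1)$ boundary edges. They lie within distance $R_x=|z_j-x|+r_j+2\le C(r_j+1)$ of $x$. This proves the claim.

By the Vitali covering lemma, there are disjoint squares with centres $x_i\in\Omega$ and radii $R_{x_i}$ whose triples cover $\Omega$. Hence
$$\#\Omega\le C\sum_iR_{x_i}^2\le C\Big(\sum_iR_{x_i}\Big)^2\le C'(\#\partial\Omega)^2.$$

Let $\mathcal V$ be the vertex set of $G$, and let $u\in W^{1,1}(G)$. For $t>0$ the sets $\Omega_t=\{x\in\mathcal V:|u(x)|>t\}$ are finite. Minkowski's inequality and the discrete coarea formula give
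$$\|u\|_{\ell^2(\mathcal V)}\le\int_0^\infty(\#\Omega_t)^{1/2}\,dt\le C\int_0^\infty\#\partial\Omega_t\,dt\le C\|u'\|_1.$$
On an edge $e$ with endpoint $x$ we have $|u|\le|u(x)|+\|u'\|_{L^1(e)}$. Therefore $\|u\|_2\le2\|u\|_{\ell^2(\mathcal V)}+\|u'\|_1$, and (S) follows. ∎
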